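\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}

\title{On the finite F-representation type of the hypersurfaces $f+uv$,\\
cubic surfaces and Fermat hypersurfaces}
\author{Claude}
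\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

Let $S=K[\![x_1,\dots,x_n]\!]$, where $K$ is an $F$-finite field of
characteristic $p>0$, and let $f\in S$ be a nonzero nonunit. For $K$
algebraically closed and $p>2$, K.~Alhazmy proved that $S[\![u,v]\!]/(f+uv)$
has finite F-representation type (FFRT) exactly when the modules
$F^e_*(S/f^kS)$, $1\le k<p^e$, have finitely many indecomposable summands
altogether. We extend this criterion to all $K$ and $p$, and we extend its
necessary condition to all sums $f+h$ in separated variables. We then decide
the criterion in several cases over an algebraically closed field. If $f$ has
an isolated singularity and $n\le3$, then, under a tameness condition that holds
in large characteristic, $f+uv$ has FFRT if and only if it has finite
Cohen--Macaulay type. In particular, FFRT fails for some strongly $F$-regular
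rings of dimension three. The proof shows that a tame Gorenstein normal surface
singularity, graded or not, has FFRT only if it is a rational double point.
For $p>2$ we prove that no cone over a smooth cubic surface has FFRT, and we
determine the diagonal polynomials $f$ for which $f+uv$ has FFRT. Finally, in
every characteristic and for $n\ge3$, the Fermat hypersurface
$x_1^d+\dots+x_n^d$ has FFRT if and only if $d$ is a power of $p$ or twice a
power of $p$.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Introduction}

This chapter fixes the notation, describes the results and compares them with
earlier work.

\section{Notation}

The letter $K$ denotes a field of characteristic $p>0$. It is algebraically
closed everywhere except in Chapter~\ref{ch:criterion}, where we only assume
$[K:K^p]<\infty$. The letter $e$ denotes a positive integer, and $q=p^e$.
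Modules are finitely generated, MCM stands for maximal Cohen--Macaulay, and
$\Omega M$ is the minimal first syzygy of $M$. We write $F^e_*$ for the
pushforward by the $e$-th power of the absolute Frobenius map.

A family of modules over a complete local ring, or of coherent sheaves on a
projective scheme, is \emph{of finite type} if its members have, altogether,
finitely many indecomposable direct summands up to isomorphism. An $F$-finite
complete local ring $R$ has \emph{finite F-representation type} (FFRT) if
$\{F^e_*(R)\}_{e\ge1}$ is of finite type. It has \emph{finite CM type} if the
family of all MCM modules is of finite type. For a Cohen--Macaulay ring the
second property implies the first.

If $g$ is a power series in a given set of variables, $R(g)$ denotes the
quotient by $g$ of the power series ring over $K$ in these variables. A
quadratic form is \emph{nondegenerate} if its partial derivatives are linearly
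independent. We write $d'$ for the largest divisor of $d$ that is prime to $p$.

\section{Outline of the paper}

Chapter~\ref{ch:prelim} collects the known results that we use and proves four
technical lemmas.

The notion of FFRT is due to K.~Smith and M.~Van den Bergh \cite{SV}.
K.~Alhazmy \cite[Section 5.3]{Al}, see also his paper with M.~Katzman
\cite{AK}, characterized FFRT for $R(f+uv)$ when $K$ is algebraically closed,
$p>2$ and $f\in\fm^2$. Chapter~\ref{ch:criterion} removes these three
assumptions and replaces $uv$ by any nondegenerate quadratic form of rank at
least two. It also gives a necessary condition for $R(f+h)$ to have FFRT when
$h$ is an arbitrary series in new variables (Theorem~\ref{T:criterion}).
Alhazmy verified his criterion for monomials, and observed that it fails when
$R(f)$ does not have FFRT. The rest of this paper decides it for other classes
of series.

N.~Hara and R.~Ohkawa \cite{HO} proved that a \emph{graded} normal surface
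singularity that is not log terminal does not have FFRT, unless $p$ divides a
weight of the associated orbifold curve. In Chapter~\ref{ch:surfaces} we treat
Gorenstein singularities without a grading, including cusps. Under the
corresponding condition on $p$, which we call tameness, FFRT holds only for
rational double points (Theorem~\ref{T:surface}).

Chapter~\ref{ch:specific} contains the main results.
\begin{enumerate}
\item[(a)] Let $f$ be a tame isolated singularity in three variables, or in two
variables with $p>2$. Then $R(f+uv)$ has FFRT if and only if it has finite CM
type (Theorem~\ref{T:main}). This gives strongly $F$-regular rings of dimension
three without FFRT (Corollary~\ref{C:threefold}).
\item[(b)] For $p>2$, the ring $R(x_1^{d_1}+\dots+x_n^{d_n}+uv)$ has FFRT if
and only if some $d_i'=1$ or $\sum_i(1-2/d_i')<1$ (Theorem~\ref{T:diagonal}).
\item[(c)] For $p>2$, the anticanonical ring of a del Pezzo surface of degree
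at most four does not have FFRT (Theorem~\ref{T:dP}). In particular, neither
$R(f)$ nor $R(f+uv)$ has FFRT if $f$ defines a smooth cubic surface.
\item[(d)] For all $p$ and $n\ge3$, the ring $R(x_1^d+\dots+x_n^d)$ has FFRT if
and only if $d'\le2$ (Theorem~\ref{T:Fermat}).
\end{enumerate}
The first strongly $F$-regular ring without FFRT was a hypersurface of A.~Singh
and I.~Swanson \cite{SS}, as S.~Takagi and R.~Takahashi noted in \cite{TT}.
Examples of dimension four follow from \cite{Al}, by adding $uv$ to a smooth
plane cubic. We know of no earlier example in dimension three. D.~Mallory
\cite{Ma1} ruled out FFRT for many Calabi--Yau varieties and complete
intersections of general type. He listed as open the del Pezzo surfaces of
degree at most four, the Fermat cubic surface, and the Fermat quartic surface
for $p\equiv3\pmod4$. Result (c) settles the first case for $p>2$, and (d)
settles the other two. Del Pezzo surfaces of degree at least five have FFRT for
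$p>2$ \cite{Ma1,Ma2}, so the bound in (c) is sharp.

We do not decide FFRT for an arbitrary isolated singularity in four or more
variables, or for an arbitrary singularity that is not tame. In characteristic
two, the only cubic surfaces that we treat are those of the form
$g(x,y,z)+w^3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Preliminaries}\label{ch:prelim}

The results in the first section are known and are quoted without proof.

\section{General Background}

\begin{remark}
The Krull--Schmidt theorem holds for modules over a complete local ring and for
coherent sheaves on a projective scheme \cite{At1}. Hence an additive functor
between such categories sends a family of finite type to a family of finite
type. We use this without further comment.
\end{remark}

\begin{proposition}[\cite{Ei}, \cite{Bu}]\label{P:MF}
Let $R=R(g)$, where $g$ is a nonzero nonunit.
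\begin{enumerate}
\item[(a)] Every MCM $R$-module is the cokernel of a matrix factorization of
$g$. If it is indecomposable and not free, then so is its syzygy.
\item[(b)] The stable category of MCM $R$-modules is $R$-linearly equivalent to
the singularity category $D^b(R)/\mathrm{perf}(R)$. In the latter,
$\Omega M\cong M[-1]$ for every module $M$.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{AR}]\label{P:graded}
Let $B$ be a finitely generated positively graded algebra with $B_0=K$. The
completion of an indecomposable graded $B$-module is indecomposable. Two
indecomposable graded modules with isomorphic completions are isomorphic up to
a shift.
\end{proposition}

By a \emph{surface singularity} we mean a complete normal local ring of
dimension two with coefficient field $K$.

\begin{definition}\label{D:tame}
Let $R$ be a surface singularity. Let $E$ be the exceptional divisor of the
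minimal resolution among those whose exceptional divisor has simple normal
crossings. Suppose that $E$ is not a chain of rational curves. A \emph{twig} is
a maximal chain $C_1,\dots,C_l$ of rational components such that $C_1$ meets the
other components of $E$ in exactly one point, and each of $C_2,\dots,C_l$ meets
them in exactly two points. Its \emph{determinant} is $\det(-C_i\cdot C_j)$. We
call $R$ \emph{tame} if no twig has determinant divisible by $p$. If $E$ is
empty or a chain of rational curves, we also call $R$ tame.
\end{definition}

Twigs are disjoint, and each meets the rest of $E$ in one point. By minimality
they contain no $(-1)$-curve, so their determinants are at least two.

\begin{proposition}[{\cite[Chapter 3]{Ko}, \cite{AV}}]\label{P:surfaces}
Let $R$ be a surface singularity.
\begin{enumerate}
\item[(a)] If $E$ is a chain of rational curves, then $R$ is log terminal.
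\item[(b)] Otherwise the twigs can be contracted to points of a normal surface
$Y$ that is proper over $R$. At the image of a twig whose determinant $r$ is
prime to $p$, the completed local ring of $Y$ is $K[\![x,y]\!]^{\mu_r}$. Here
$\mu_r$ acts on $x$ and on $y$ by faithful characters, and the exceptional
divisor of $Y$ is the image of $\{y=0\}$.
\item[(c)] If $R$ is Gorenstein and log terminal, then it is regular or a
rational double point. Rational double points have finite CM type.
\end{enumerate}
\end{proposition}

\section{Technical Lemmas}

The idea of the second assertion below is due to T.~Shibuta \cite{Sh}. See also
\cite[Section 5.2]{Al}.

\begin{lemma}\label{L:flat}
Let $A\subseteq B$ be $F$-finite complete local rings such that $B$ is a free
$A$-module of finite rank. If $B$ has FFRT, then so does $A$. The converse holds
if $B^p\subseteq A$.
\end{lemma}

\begin{proof}
Let $m$ be the rank. As an $A$-module, $F^e_*(B)\cong F^e_*(A)^{m}$, which
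proves the first assertion. If $B^p\subseteq A$, the map $\phi\colon B\to A$,
$b\mapsto b^p$, is finite. The $B$-module $F^{e+1}_*(B)$ is the restriction
along $\phi$ of the $A$-module $F^e_*(B)\cong F^e_*(A)^m$. This proves the
converse.
\end{proof}

\begin{corollary}\label{C:ppart}
The ring $R(g(x)+y^{d})$ has FFRT if and only if $R(g(x)+y^{d'})$ does.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:flat} repeatedly to the inclusions
$R(g+w^m)\subseteq R(g+y^{pm})$ given by $w=y^p$.
\end{proof}

\begin{lemma}\label{L:cone}
Let $H$ be an ample line bundle on a projective variety $X$, and let
$B=\bigoplus_{j\ge0}H^0(X,H^j)$. If the completion of $B$ has FFRT, then the
family $\{F^e_*(H^m)\mid e\ge1,\ 0\le m<q\}$ is of finite type.
\end{lemma}

\begin{proof}
The module $F^e_*(B)$ is the direct sum of the graded modules $B^{(e,m)}$,
$0\le m<q$, where $B^{(e,m)}_j=B_{qj+m}$. The sheaf associated with $B^{(e,m)}$
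is $F^e_*(H^m)$. By Proposition~\ref{P:graded}, the modules $B^{(e,m)}$ have
finitely many indecomposable summands up to shift. Let $B$ be generated by
elements of degrees $d_1,\dots,d_s$. The monomials in these elements with all
exponents less than $q$ generate $F^e_*(B)$. So $B^{(e,m)}$ is generated in
degrees between $0$ and $\sum d_i$, and only finitely many shifts occur.
\end{proof}

\begin{lemma}\label{L:big}
If a family of vector bundles on a projective curve is of finite type, then
there is $c>0$ such that $\dim_K\End(W)\ge c(\rank W)^2$ for every member $W$.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_N$ be the indecomposable summands, all of rank at most $\rho$.
If $W=\bigoplus W_i^{a_i}$, then
$\dim\End(W)\ge\sum a_i^2\ge(\sum a_i)^2/N\ge(\rank W)^2/(N\rho^2)$.
\end{proof}

The filtration in the next proof is the canonical one, as used by X.~Sun
\cite{Su}.

\begin{lemma}\label{L:curve}
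Let $V$ be a vector bundle on a smooth projective curve $C$ of genus $g\ge1$.
\begin{enumerate}
\item[(a)] $\dim\End(F^e_*V)\le q\dim\End(V)$.
\item[(b)] If $g=1$ and $V$ is semistable, then $F^e_*V$ is semistable, of rank
$q\rank V$ and of degree $\deg V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibre product of $F^e$ with itself is the subscheme of $C\times C$ defined
by the $q$-th power of the ideal of the diagonal. By flat base change,
$F^{e*}F^e_*V$ has a filtration with quotients $V\otimes\omega_C^j$,
$0\le j<q$. Since $\omega_C$ has a nonzero section,
$\Hom(V\otimes\omega_C^j,V)$ embeds in $\End(V)$. Now (a) follows from
$\End(F^e_*V)\cong\Hom(F^{e*}F^e_*V,V)$. In (b), the bundle $F^{e*}F^e_*V$ is an
iterated extension of copies of $V$. It is semistable, and hence so is $F^e_*V$.
The degree equals the Euler characteristic, which $F^e_*$ preserves.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
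\chapter{On the FFRT of sums in separated variables}\label{ch:criterion}

In this chapter we compare $F^e_*(R(f+h))$ with the modules $F^e_*(S/f^kS)$.
The Jordan blocks that govern the comparison are those used by C.~Han and
P.~Monsky \cite{HM} to compute Hilbert--Kunz functions.

\section{The Jordan blocks of $h$}

\begin{notation}\label{N:main}
Let $[K:K^p]<\infty$. Let $S=K[\![x_1,\dots,x_n]\!]$ and
$T=K[\![y_1,\dots,y_r]\!]$ have maximal ideals $\fm$ and $\fn$, and let
$0\ne f\in\fm$ and $h\in\fn$. We write $\JJ_e(h)$ for the set of sizes of the
Jordan blocks of multiplication by $h$ on $T/\fn^{[q]}$. Since
$h^q\in\fn^{[q]}$, it is a subset of $\{1,\dots,q\}$.
\end{notation}

\begin{lemma}\label{L:blocks}
\begin{enumerate}
\item[(a)] $\JJ_e(uv)=\{1,\dots,q\}$.
\item[(b)] If $d\ge2$ and $p\nmid d$, then
$\JJ_e(y^d)=\{\lfloor q/d\rfloor,\lceil q/d\rceil\}\setminus\{0\}$. This set
contains an integer prime to $p$.
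\item[(c)] If $\JJ_e(h)$ contains an integer prime to $p$, then
$\JJ_e(h+uv)=\{1,\dots,q\}$.
\item[(d)] If $h$ is a nondegenerate quadratic form and $r\ge2$, then
$\JJ_e(h)=\{1,\dots,q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|c|<q$, the monomials $u^iv^j$ with $i-j=c$ and $0\le i,j<q$ span a
block of size $q-|c|$.

(b) The blocks are spanned by the monomials $y^i$, $i<q$, with $i$ in a fixed
class modulo $d$. As $d\nmid q$, both sizes occur, and they are consecutive
integers.

(c) Put $J_k=K[t]/(t^k)$, and let $t$ act on tensor products by
$t\otimes1+1\otimes t$. Let $a\in\JJ_e(h)$ be prime to $p$. Then
$J_a\otimes J_a\cong\End_K(J_a)$, with $t$ acting by the commutator. The
identity and the trace split off a copy of $J_1$. So for $k\le q$ the module
$J_k$ is a summand of $J_a\otimes(J_a\otimes J_k)$. Since $t^q$ kills
$J_a\otimes J_k$, the module $J_k$ is a summand of $J_a\otimes J_b$ for some
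$b\le q$. By (a), $b\in\JJ_e(uv)$, and so $k\in\JJ_e(h+uv)$.

(d) We may extend $K$ to its algebraic closure. Then $h$ is a sum of forms
$u_iv_i$ and, if $r$ is odd (which forces $p>2$), of one square. Apply (a), (b)
and (c) inductively.
\end{proof}

\begin{proposition}\label{P:restrict}
Let $R=R(f+h)$, and let $a_k$ be the number of Jordan blocks of size $k$ of $h$
on $T/\fn^{[q]}$. As modules over $R/\fn R=S/fS$,
\[
F^e_*(R)/\fn F^e_*(R)\;\cong\;\bigoplus_{k\in\JJ_e(h)}F^e_*(S/f^kS)^{a_k}.
\]
\end{proposition}

\begin{proof}
The left side is $F^e_*(R/\fn^{[q]}R)$. The $S$-module $R/\fn^{[q]}R$ is the
cokernel of $f\otimes1+1\otimes h$ on $S\otimes_KT/\fn^{[q]}$. A block of size
$k$ contributes $S[t]/(t^k,f+t)\cong S/f^kS$.
\end{proof}

\section{When does the ring $R(f+h)$ have finite F-representation type?}

Notation~\ref{N:main} remains in force. The following lemma is a form of
H.~Kn\"orrer's argument \cite{Kn}. Compare R.~Takahashi \cite{Ta}.

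\begin{lemma}\label{L:syzygy}
Let $h$ be a nondegenerate quadratic form, let $R=R(f+h)$, and let $M$ be an MCM
$R$-module. Then $M/\fn M$ is an MCM $S/fS$-module, and $M$ is a summand of the
direct sum of $\Omega_R^r(M/\fn M)$ and a free module. In particular, if $R(f)$
has finite CM type, then so does $R$.
\end{lemma}

\begin{proof}
As $f\ne0$, the sequence $y_1,\dots,y_r$ is part of a system of parameters of
$R$. So it is $M$-regular, and both $M/\fn M$ and $\Omega^r_R(M/\fn M)$ are MCM
over their respective rings. Let $(\phi,\psi)$ be a matrix factorization of
$f+h$. Differentiating $\phi\psi=\psi\phi=(f+h)I$ with respect to $y_i$ shows
that multiplication by $\partial h/\partial y_i$ is homotopic to zero. These
derivatives generate $\fn$. By Proposition~\ref{P:MF}, each $y_i$ acts as zero
on every object of the singularity category. In that category $M/\fn M$ is
therefore an iterated cone of zero maps, and
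$M/\fn M\cong\bigoplus_{i=0}^rM[i]^{\binom ri}$. So $M$ is a summand of
$(M/\fn M)[-r]\cong\Omega^r_R(M/\fn M)$ in the stable category. The last
assertion follows because $\Omega_R^r$ commutes with direct sums.
\end{proof}

\begin{theorem}\label{T:criterion}
\begin{enumerate}
\item[(a)] If $R(f+h)$ has FFRT, then the family
$\{F^e_*(S/f^kS)\mid e\ge1,\ k\in\JJ_e(h)\}$ is of finite type.
\item[(b)] If $h$ is a nondegenerate quadratic form, the converse holds.
\item[(c)] If $h$ is a nondegenerate quadratic form and $r\ge2$, then $R(f+h)$
has FFRT if and only if $\{F^e_*(S/f^kS)\mid e\ge1,\ 1\le k\le q\}$ is of finite
type.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply the functor $M\mapsto M/\fn M$ and
Proposition~\ref{P:restrict}. For (b), the same proposition shows that the
modules $F^e_*(R)/\fn F^e_*(R)$ form a family of finite type, where $R=R(f+h)$.
So do their $r$-th syzygies, and Lemma~\ref{L:syzygy} applies to $M=F^e_*(R)$.
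Part (c) follows from (a), (b) and Lemma~\ref{L:blocks}(d).
\end{proof}

The case $h=uv$ of (c), under the assumptions recalled in the introduction, is
Alhazmy's theorem.

\begin{corollary}\label{C:remove}
\begin{enumerate}
\item[(a)] If $R(f+uv)$ has FFRT, then so does $R(f)$, and so does $R(f+h)$ for
every nondegenerate quadratic form $h$.
\item[(b)] Let $d\ge2$ and $p\nmid d$. If $R(f+y^d+uv)$ has FFRT, then so does
$R(f+uv)$.
\item[(c)] Let $a,b$ be a system of parameters of $K[\![y_1,y_2]\!]$. If
$R(f+ab)$ has FFRT, then so does $R(f+uv)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{T:criterion} and
Lemma~\ref{L:blocks}. In (c), the ring $S[\![y_1,y_2]\!]$ is finite and free
over $S[\![a,b]\!]\cong S[\![u,v]\!]$. So $R(f+ab)$ is finite and free over
$R(f+uv)$, and Lemma~\ref{L:flat} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
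\chapter{On the FFRT of surface singularities}\label{ch:surfaces}

An endomorphism of $F^e_*(R)$ is a differential operator on $R$. For graded
rings, the link between FFRT and operators of negative degree appears in
\cite{SV,TT,Ma1}. In this chapter we replace the grading by the valuations of
all the exceptional curves outside the twigs, taken together.

\section{The operators induced on the exceptional curves}

\begin{notation}\label{N:surface}
Let $R$ be a tame surface singularity with fraction field $L$, and suppose that
$R$ is not log terminal. Let $\pi\colon Y\to\Spec R$ be obtained by contracting
the twigs, as in Proposition~\ref{P:surfaces}(b). Let $E_1,\dots,E_s$ be the
exceptional curves of $Y$. They are smooth, their union is connected, and their
intersection matrix, which has rational entries, is negative definite. Let $g_i$
be the genus of $E_i$, let $v_i$ be its valuation, and let $\nu_i$ be the number
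of points in which it meets the other $E_j$. Put
\[
\delta_i=2g_i-2+\nu_i+\sum\Bigl(1-\frac1r\Bigr),
\]
where $r$ runs over the determinants of the twigs attached to $E_i$. By
adjunction, $\delta_i=(K_Y+\sum_jE_j)\cdot E_i$.
\end{notation}

\begin{lemma}\label{L:graph}
We have $\delta_i\ge0$ for all $i$. If $R$ is Gorenstein, then one of the
following holds.
\begin{enumerate}
\item[(a)] Some $\delta_i$ is positive.
\item[(b)] There are no twigs, $s=1$, and $E_1$ is an elliptic curve.
\item[(c)] There are no twigs, and $E_1,\dots,E_s$ form a cycle of rational
curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=1$, and write $K_Y+E_1=\pi^*K_R+aE_1$. If $\delta_1<0$, then $a>0$. By
the local description of $(Y,E_1)$, this makes $R$ log terminal, which we
excluded. Let $s\ge2$. Then $\nu_i\ge1$, so $\delta_i\ge0$ except possibly when
$g_i=0$ and $\nu_i=1$. In that case at least two twigs are attached to $E_i$,
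for otherwise $E_i$ would belong to a twig. Hence
$\delta_i\ge-1+\frac12+\frac12=0$.

Suppose that $R$ is Gorenstein and that all $\delta_i$ vanish. Then
$K_Y+\sum E_j=\pi^*K_R$ is Cartier. It is not Cartier at the image of a twig,
because $\mu_r$ acts nontrivially on $dx\wedge dy/y$. So there are no twigs, and
$2g_i-2+\nu_i=0$ for all $i$. This gives (b) or (c).
\end{proof}

\begin{discussion}
Let $P$ be a nonzero endomorphism of $F^e_*(R)$. We view it as an $R^q$-linear
map $R\to R$ and extend it to an $L^q$-linear map $L\to L$. The valuation ring
of $v_i$ is finite over its ring of $q$-th powers, so the integer
\[
z_i=\max\{v_i(a)-v_i(Pa)\mid 0\ne a\in L\}
\]
exists. Put $Z=\sum z_iE_i$. The map $P$ preserves the localization of $R$ at
every prime of height one. Since $Y$ is normal, it follows that
\begin{equation}\label{E:P}
P\bigl(\OO_Y(D)\bigr)\subseteq\OO_Y(D+Z)
\quad\text{for every divisor $D$ supported on $\textstyle\bigcup E_i$.}
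\end{equation}
For $m\in\ZZ$ let $G_{i,m}=\{a\mid v_i(a)\ge m\}/\{a\mid v_i(a)>m\}$. This is a
vector space of dimension one over $K(E_i)$. The map $P$ induces
$K(E_i)^q$-linear maps
\[
P_{i,m}\colon G_{i,m}\longrightarrow G_{i,m-z_i}.
\]
For each $i$ at least one of them is nonzero, by the choice of $z_i$.

Each $P_{i,m}$ is a differential operator over $K(E_i)$. If it is nonzero of
order $j$, its symbol $\sigma$ is a nonzero element of
$\mathcal T^{\otimes j}\otimes G_{i,-z_i}$, where $\mathcal T$ is the space of
rational vector fields on $E_i$. For $t\in K(E_i)$, the value $\sigma(dt^j)$ is
the $j$-fold commutator of $P_{i,m}$ with $t$.
\end{discussion}

\begin{proposition}\label{P:symbol}
If $P_{i,m}$ is nonzero of order $j$, then $Z\cdot E_i\ge j\delta_i$.
\end{proposition}

\begin{proof}
Let $N$ be a common multiple of the determinants of the twigs, so that $NE_i$ is
Cartier. Then $\sigma^N$ is a nonzero rational section of the line bundle
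$\omega_{E_i}^{-jN}\otimes\OO_Y(Nz_iE_i)|_{E_i}$, which has degree
$N\bigl(j(2-2g_i)+z_iE_i^2\bigr)$. We bound its order at each point
$\xi\in E_i$.

First let $\xi$ be a smooth point of $Y$ that lies on no other $E_l$. By
\eqref{E:P} the operator $P_{i,m}$ is regular at $\xi$, so the order is at least
$0$.

Next let $\xi\in E_i\cap E_l$. Choose local equations $y$ of $E_i$ and $x$ of
$E_l$, and put $\OO=\OO_{E_i,\xi}$. By \eqref{E:P}, the operator $P_{i,m}$ maps
$x^ay^m\OO$ into $x^{a-z_l}y^{m-z_i}\OO$ for every $a\in\ZZ$. Each commutator
with $x$ raises the exponent of $x$ in the target by one. So
$\sigma(dx^j)\in x^{j-z_l}y^{-z_i}\OO$, and the order is at least $N(j-z_l)$.

Finally let $\xi$ be the image of a twig of determinant $r$. Write the completed
local ring as $A=B^{\mu_r}$ with $B=K[\![x,y]\!]$. Extend $P$ to the fraction
field of $A$ by completion. The fraction field of $B$ is separable over that of
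$A$, so $P$ extends further to a map that is linear over the $q$-th powers of
this larger field. At a prime of height one, $B$ is \'etale over $A$, so there
$B=A\otimes_{A^q}B^q$. Since $B$ is normal, \eqref{E:P} gives
$P(y^aB)\subseteq y^{a-z_i}B$ for all $a$. Thus $P_{i,m}$ extends to an operator
$y^mK[\![x]\!]\to y^{m-z_i}K[\![x]\!]$. The function $t=x^r$ is a local
parameter of $E_i$, and $p\nmid r$, so the extension has the same order and the
same symbol. Therefore
\[
\sigma(dt^j)=(rx^{r-1})^j\sigma(dx^j)\in x^{j(r-1)}y^{-z_i}K[\![x]\!].
\]
As $y^N$ is a local equation of $NE_i$, the order of $\sigma^N$ at $\xi$ is at
least $Nj(1-1/r)$.

Adding these bounds and dividing by $N$, we obtain
\[
j(2-2g_i)+z_iE_i^2\;\ge\;j\nu_i-\sum_{l\ne i}z_l\,E_l\cdot E_i
+j\sum\Bigl(1-\frac1r\Bigr).
\]
This is the required inequality.
\end{proof}

\begin{corollary}\label{C:idempotent}
If $P$ is a nonzero idempotent, then $Z=0$.
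\end{corollary}

\begin{proof}
By Proposition~\ref{P:symbol} and Lemma~\ref{L:graph}, $Z\cdot E_i\ge0$ for all
$i$. Negative definiteness gives $Z\le0$. Since $P$ fixes a nonzero element of
$L$, all $z_i\ge0$.
\end{proof}

\section{When does a Gorenstein surface singularity have FFRT?}

\begin{theorem}\label{T:surface}
Let $R$ be a tame Gorenstein surface singularity that is not regular. Then $R$
has FFRT if and only if it is a rational double point. If it is not one, the
indecomposable summands of the modules $F^e_*(R)$ have unbounded rank.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:surfaces}(c), it suffices to prove the last assertion, and
we may use Notation~\ref{N:surface}. Decompose $F^e_*(R)$ into indecomposable
modules, and let $P$ run over the corresponding projections. By
Corollary~\ref{C:idempotent}, each $P_{i,m}$ is an idempotent endomorphism of
$G_{i,m}$. For fixed $i$ and $m$, the sum of the $P_{i,m}$ over all $P$ is the
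identity.

The valuation ring $\OO$ of $v_i$ is free over $\OO^q$. Its reduction modulo the
maximal ideal of $\OO^q$ has a $P$-stable filtration with quotients
$G_{i,0},\dots,G_{i,q-1}$. So the rank of the summand defined by $P$ is
\begin{equation}\label{E:rank}
\rank P=\sum_{m=0}^{q-1}\rank_{K(E_i)^q}P_{i,m}.
\end{equation}
We now treat the three cases of Lemma~\ref{L:graph}.

(a) Let $\delta_i>0$. By Proposition~\ref{P:symbol}, every nonzero $P_{i,m}$ has
order zero. It is then multiplication by an idempotent of the field $K(E_i)$, so
it is the identity and has rank $q$. By \eqref{E:rank}, $q$ divides $\rank P$.

(b) Let $\mathcal N=\OO_Y(-E_1)|_{E_1}$, a line bundle of degree $b>0$. By
\eqref{E:P}, each $P_{1,1}$ is an idempotent endomorphism of $F^e_*\mathcal N$.
Choose $P$ with $P_{1,1}\ne0$. By Lemma~\ref{L:curve}(b), the image of $P_{1,1}$
has slope $b/q$. Its degree is a positive integer, so its rank is at least
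$q/b$. Hence $\rank P\ge q/b$.

(c) Index the cycle by the integers modulo $s$. Let $\xi_i$ be the node that
joins $E_i$ to $E_{i+1}$, and put $c_i=-E_i^2$. By \eqref{E:P}, the map $P$
preserves the stalk $I_{a,b}$ of $\OO_Y(-aE_i-bE_{i+1})$ at $\xi_i$. So it acts
on the line $I_{a,b}/(I_{a+1,b}+I_{a,b+1})$ by a scalar
$\chi_i(a,b)\in\{0,1\}$. Since $P$ is linear over $q$-th powers, $\chi_i$ is a
function on $(\ZZ/q\ZZ)^2$. Let $x,y$ be local equations of the two curves.
Filtering $\OO_{Y,\xi_i}/(x^q,y^q)$ by monomial ideals shows that $\rank P$ is
the number of points of $(\ZZ/q\ZZ)^2$ at which $\chi_i=1$.

The line bundle $\OO_Y(-bE_i)|_{E_i}$ on $E_i\cong\PP^1$ has degree $c_ib$. Let
$\tau$ be a rational section with divisor $a\xi_{i-1}+(c_ib-a)\xi_i$. By
\eqref{E:P}, the operator $P_{i,b}$ does not lower the order of $\tau$ at any
point. So $P_{i,b}\tau$ is a constant multiple of $\tau$. Computing the constant
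at the two nodes gives
\[
\chi_{i-1}(a,b)=\chi_i(b,\,c_ib-a).
\]
Going once around the cycle, we find $\chi_0\circ\gamma=\chi_0$. Here
$\gamma\in\mathrm{SL}_2(\ZZ)$ sends $(a_0,a_1)$ to $(a_s,a_{s+1})$ for every
solution of the recurrence $a_{i-1}+a_{i+1}=c_ia_i$.

This recurrence has no nonzero periodic solution. Indeed, by negative
definiteness there are $\lambda_i>0$, periodic modulo $s$, with
$\lambda_{i-1}+\lambda_{i+1}<c_i\lambda_i$. If a nonzero periodic solution
existed, we could choose $i$ at which $\mu=|a_i|/\lambda_i$ is maximal. Then
$c_i|a_i|\le\mu(\lambda_{i-1}+\lambda_{i+1})<c_i|a_i|$, which is absurd.

It follows that the $\gamma$-orbit of $(1,0)$ in $\ZZ^2$ is infinite. So the
size of its image in $(\ZZ/q\ZZ)^2$ tends to infinity with $q$. Some projection
$P$ has $\chi_0(1,0)=1$, and its rank is at least the size of this image.
\end{proof}

\begin{remark}
Case (a) does not use the Gorenstein property. If all $\delta_i$ vanish, then
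$R$ is log canonical. So a tame surface singularity that is not log canonical
never has FFRT.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{FFRT of specific hypersurfaces}\label{ch:specific}

We use Notation~\ref{N:main}, with $K$ algebraically closed.

\section{The ring $R(f+uv)$ when $f$ has two or three variables}

\begin{notation}
Let $f\in\fm^2$ be such that $R(f)$ has an isolated singularity. If $n=3$, put
$A_f=R(f)$. If $n=2$, assume $p>2$ and put $A_f=R(f+z^2)$. In both cases $A_f$
is a Gorenstein surface singularity, and we call $f$ \emph{tame} if $A_f$ is
tame.
\end{notation}

\begin{theorem}\label{T:main}
Let $f$ be tame, and let $h$ be a nondegenerate quadratic form in $r\ge2$
variables, for example $h=uv$. The following are equivalent.
\begin{enumerate}
\item[(a)] $R(f+h)$ has FFRT.
\item[(b)] $A_f$ is a rational double point.
\item[(c)] $R(f+h)$ has finite CM type.
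\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Then $R(f+uv)$ has FFRT by Theorem~\ref{T:criterion}(c). So $A_f$
has FFRT by Corollary~\ref{C:remove}(a), and (b) follows from
Theorem~\ref{T:surface}.

Assume (b). Then $A_f$ has finite CM type. If $n=3$, Lemma~\ref{L:syzygy} gives
(c). If $n=2$, write $h=z^2+h_1$ with $h_1$ nondegenerate in the remaining
variables, and apply the lemma to $(f+z^2)+h_1$. Finally, (c) always implies
(a).
\end{proof}

\begin{remark}
The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) do not use tameness, but
(a)$\Rightarrow$(b) needs it. For $p\ge7$, the ring $R(x^p+y^3+uv)$ has FFRT by
Corollary~\ref{C:ppart}, while $R(x^p+y^3+z^2)$ is not a rational double point.
\end{remark}

\begin{corollary}
Let $f$ be a polynomial in two or three variables with integer coefficients that
has an isolated singular point at the origin over $\mathbb C$. For all
sufficiently large $p$, the ring $R(f+uv)$ has FFRT if and only if this
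singularity is simple, that is, of type $A$, $D$ or $E$.
\end{corollary}

\begin{proof}
Spread out the resolution of the complex surface $A_f$. For almost all $p$, the
reduction has the same weighted dual graph, and $p$ divides the determinant of
no twig. Whether $A_f$ is a rational double point depends only on this graph.
\end{proof}

\begin{corollary}\label{C:threefold}
Let $p>2$, and let $f\in K[x,y]$ be a product of $m\ge4$ pairwise
nonproportional linear forms. Then $R(f+uv)$ is a strongly $F$-regular isolated
singularity of dimension three that does not have FFRT.
\end{corollary}

\begin{proof}
Blow up the origin of the plane and take the normalized double cover. If $m$ is
even, we obtain a resolution of $A_f$ whose exceptional divisor is one curve of
genus $m/2-1\ge1$. If $m$ is odd, we obtain a rational curve through $m$ points
of type $A_1$, so there are $m$ twigs of determinant $2$. In both cases $A_f$ is
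tame and is not a rational double point. So Theorem~\ref{T:main} applies.

The part of $u(f+uv)^{q-1}$ of degree $(q-1,q-2)$ in $(u,v)$ is
$-fu^{q-1}v^{q-2}$. For large $q$ it does not lie in $(x^q,y^q,u^q,v^q)$. Since
the ring becomes regular on inverting $u$, it is strongly $F$-regular by
D.~Glassbrenner's criterion \cite{Gl}.
\end{proof}

\begin{remark}
For even $m$, this corollary can also be deduced by combining Alhazmy's theorem,
his presentation of $F^e_*(R(f+z^2))$, and the failure of FFRT for cones over
curves of positive genus \cite{SV}. The dimension three is the least possible.
Strongly $F$-regular surface singularities are quotients of regular ones by
finite linearly reductive group schemes \cite{LMM}, so they have FFRT.
\end{remark}

\section{The ring $R(f+uv)$ when $f$ is diagonal}

\begin{theorem}\label{T:diagonal}
Let $p>2$ and $d_1,\dots,d_n\ge1$. The ring
$R(x_1^{d_1}+\dots+x_n^{d_n}+uv)$ has FFRT if and only if some $d_i'=1$ or
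$\sum_{i=1}^n(1-2/d_i')<1$.
\end{theorem}

\begin{proof}
By Corollary~\ref{C:ppart} we may assume $d_i=d_i'$ for all $i$. If some
$d_i=1$, the ring is regular. So let $d_1\ge\dots\ge d_n\ge2$.

Suppose that the sum is less than $1$. If $n=1$, the ring is a rational double
point. If $n\ge2$, then $d_i=2$ for $i\ge3$ and $1/d_1+1/d_2>1/2$. So
$R(x_1^{d_1}+x_2^{d_2}+z^2)$ is a rational double point, and our ring has FFRT
by Theorem~\ref{T:main}.

Suppose that the sum is at least $1$ and that the ring has FFRT. Either
$d_3\ge3$, or else $1/d_1+1/d_2\le1/2$. By Corollary~\ref{C:remove}(b) we may
delete all the variables $x_i$ but the first three in the first case, and all
but the first two in the second. By Corollary~\ref{C:remove}(a), we obtain a
surface $A=R(x^a+y^b+z^c)$ with FFRT, where $p\nmid abc$ and
$1/a+1/b+1/c\le1$.

Let $N$ be the least common multiple of $a,b,c$, and blow up $A$ with the
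weights $N/a,N/b,N/c$. Each chart is the quotient of the product of a smooth
curve and a line by a diagonally acting cyclic group of order prime to $p$. The
twigs arise from resolving these quotient singularities, so $A$ is tame. The
exceptional curve has discrepancy $N/a+N/b+N/c-N-1\le-1$, so $A$ is not a
rational double point. This contradicts Theorem~\ref{T:surface}.
\end{proof}

\section{The cone over a smooth cubic surface does not have FFRT}

We use a conic bundle to pass from the surface to an elliptic curve. The link
between conic bundles and curves with orbifold points of order two is known from
A.~Kuznetsov's work \cite{Ku}. Elliptic covers of orbifold curves were used to
study FFRT in \cite{HO}. The point here is that one particular Frobenius
pushforward on the surface is carried to a Frobenius pushforward on the curve.

\begin{theorem}\label{T:dP}
Let $p>2$, and let $X$ be a smooth del Pezzo surface of degree at most four,
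with $H=\omega_X^{-1}$. The family $\{F^e_*(H^{(q+1)/2})\}_{e\ge1}$ is not of
finite type. Consequently the completion of $\bigoplus_jH^0(X,H^j)$ does not
have FFRT.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{L:cone}.

\emph{Step 1: an additive functor.} The surface $X$ is the blowup of $\PP^2$ at
five or more points, no three of them collinear. Projection from one of the
points gives $\pi\colon X\to\PP^1$, and the exceptional curve $\Sigma$ over that
point is a section. There are at least four singular fibres $\ell_i+\ell_i'$.
Here $\ell_i$ and $\ell'_i$ are $(-1)$-curves with $\ell_i\cdot\ell_i'=1$,
$\Sigma\cdot\ell_i=0$ and $\Sigma\cdot\ell_i'=1$. Let $D\subset\PP^1$ be the
reduced divisor under the first four singular fibres, and put
$\Lambda=\ell_1'+\dots+\ell_4'$. Let $\rho\colon C\to\PP^1$ be the double cover
branched along $D$. Then $C$ is an elliptic curve, and $\rho^*D=2D'$ for a
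reduced divisor $D'$.

For vector bundles $V_0\supseteq V_1\supseteq V_0(-D)$ on $\PP^1$, define the
vector bundle
\[
\Phi(V_0,V_1)=\rho^*V_0+(\rho^*V_1)(D')\;\subseteq\;(\rho^*V_0)(D').
\]
Near a point of $D$, write the cover as $y^2=t$, where $t$ is a local equation
of $D$. As a sheaf on $\PP^1$ we then have
\begin{equation}\label{E:Phi}
\Phi(V_0,V_1)=V_0\oplus y^{-1}V_1,
\end{equation}
because $yV_0=y^{-1}tV_0\subseteq y^{-1}V_1$. For a vector bundle $W$ on $X$,
put
\[
\Theta(W)=\Phi\bigl(\pi_*W(-\Sigma),\ \pi_*W(-\Sigma-\Lambda)\bigr).
\]
This is an additive functor from vector bundles on $X$ to vector bundles on $C$.

\emph{Step 2: the two direct images.} Write $q=2k+1$, and put
$W_e=F^e_*(H^{k+1})$ and $N=H^{k+1}(-q\Sigma)$. By the projection formula,
\[
\pi_*W_e(-\Sigma)=F^e_*\pi_*N,\qquad
\pi_*W_e(-\Sigma-\Lambda)=F^e_*\pi_*N(-q\Lambda).
\]
We have $N\cdot\ell_i=k+1$ and $N\cdot\ell_i'=-k$. Let $N'=N(-k\sum_i\ell_i')$,
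where the sum is over all singular fibres. Then
\[
N'\cdot\ell_i=1,\qquad N'\cdot\ell_i'=0 .
\]
A line bundle of degree zero on all components of all fibres is a pullback from
$\PP^1$. So $N'$ is independent of $e$, up to a twist by such a pullback. Put
$U_0=\pi_*N'$ and $U_1=\pi_*N'(-\Lambda)$. These bundles have rank two, and
$U_0\supseteq U_1\supseteq U_0(-D)$.

If a line bundle $\mathcal L$ has negative degree on a component $\ell$ of a
fibre, then $\pi_*\mathcal L(-\ell)=\pi_*\mathcal L$. Since
$N(-j\ell_i')\cdot\ell_i'=j-k<0$ for $0\le j<k$, we get $\pi_*N=U_0$. The same
argument applies to $N(-q\Lambda)$ near the fibres with $i>4$. Near a fibre with
$i\le4$ we have $N(-q\Lambda)=N'(-(k+1)\ell_i')$, which has degree $-k$ on
$\ell_i$. So we may subtract $k\ell_i$ without changing the direct image, and we
reach $N'(-\ell_i'-k(\ell_i+\ell_i'))$. Therefore
$\pi_*N(-q\Lambda)=U_1(-kD)$ as a subsheaf of $U_0$, and
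\[
\Theta(W_e)=\Phi\bigl(F^e_*U_0,\ F^e_*(U_1(-kD))\bigr).
\]

\emph{Step 3: comparison with the Frobenius map of $C$.} The natural map
$\rho^*F^e_*U_0\to F^e_*\rho^*U_0$, given by $a\otimes u\mapsto a^q\otimes u$,
is an isomorphism wherever $\rho$ is \'etale. Near a point of $D$, formula
\eqref{E:Phi} shows that it carries $\Theta(W_e)$ isomorphically onto
\[
U_0\oplus y^{-q}t^kU_1=U_0\oplus y^{-1}U_1=\Phi(U_0,U_1).
\]
Hence $\Theta(W_e)\cong F^e_*\Phi(U_0,U_1)$.

By Step 2, the bundle $\Phi(U_0,U_1)$ is a twist of a fixed bundle $U$ of rank
two by a line bundle. So $\Theta(W_e)$ has rank $2q$, and
Lemma~\ref{L:curve}(a) gives $\dim\End\Theta(W_e)\le q\dim\End(U)$. By
Lemma~\ref{L:big}, the family $\{\Theta(W_e)\}$ is not of finite type. Since
$\Theta$ is additive, neither is $\{W_e\}$.
\end{proof}

\begin{corollary}\label{C:cubic}
Let $p>2$, and let $f$ be the equation of a smooth cubic surface. Then neither
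$R(f)$ nor $R(f+uv)$ has FFRT.
\end{corollary}

\begin{proof}
The ring $R(f)$ is the completed anticanonical ring of a del Pezzo surface of
degree three. For $R(f+uv)$, use Corollary~\ref{C:remove}(a).
\end{proof}

In characteristic two the double cover above is not available. We use
Theorem~\ref{T:criterion}(a) instead.

\begin{proposition}\label{P:two}
Let $p=2$, and let $g(x,y,z)$ be the equation of a smooth plane cubic $E$. Then
$R(g+w^3)$ does not have FFRT.
\end{proposition}

\begin{proof}
Let $S=K[\![x,y,z]\!]$ and $k_e=(2^e-(-1)^e)/3$. Then $k_e\in\JJ_e(w^3)$ by
Lemma~\ref{L:blocks}(b), and $k_{e+1}=2^e-k_e$. Put $M_e=F^e_*(S/g^{k_e}S)$. By
Theorem~\ref{T:criterion}(a), it suffices to find indecomposable summands of the
$S/gS$-modules $M_e$ of unbounded rank.

For a vector bundle $V$ on $E$, let $\Gamma(V)$ be the completion of
$\bigoplus_jH^0(E,V(j))$. It is an MCM module, and by
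Proposition~\ref{P:graded} it is indecomposable if and only if $V$ is. We claim
that for each $e\ge2$ there is a semistable bundle $V_e$ of rank $r_e$ and
degree $r_e-1$ such that $\Gamma(V_e)$ is a summand of $M_e$, where $r_2=4$ and
$r_{e+1}=2r_e+2$. The rank and degree being coprime, $V_e$ is stable and hence
indecomposable. So the claim proves the proposition.

Since $k_2=1$, we can take $V_2=F^2_*\OO_E(1)$, by Lemma~\ref{L:curve}(b).
Suppose that $V=V_e$ has been found, and put $r=r_e$. Define a bundle $G$ by
\[
0\to G^\vee\to\OO_E^3\to\OO_E(1)\to0 .
\]
It has rank two and degree three, and it is globally generated. A quotient line
bundle of degree at most one would be trivial, which is impossible since
$H^0(G^\vee)=0$. So $G$ is semistable of slope $3/2$. Comparing slopes gives
$H^0(G^\vee\otimes V)=\Hom(G,V)=0$, and
$H^1(G^\vee\otimes V(j))=\Hom(V(j),G)^*=0$ for $j\ge1$. Thus the multiplication
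map $H^0(V(j))^3\to H^0(V(j+1))$ is injective for $j=0$ and surjective for
$j\ge1$. Moreover $H^0(V(j))=0$ for $j<0$, while $h^0(V)=r-1$ and
$h^0(V(1))=4r-1$. So $\Gamma(V)$ has $r-1$ minimal generators of degree $0$ and
$r+2$ of degree $1$. Its syzygy is $\Gamma(V')$, where
\[
0\to V'\to\OO_E^{\,r-1}\oplus\OO_E(-1)^{r+2}\to V\to0 .
\]
By Proposition~\ref{P:MF}(a), the bundle $V'$ is indecomposable. Since $E$ is
elliptic, it is semistable \cite{At2}. The twist $V'(2)$ has rank $r+1$ and
degree $2r+1$. By Lemma~\ref{L:curve}(b), the bundle $V_{e+1}=F_*(V'(2))$ is
semistable of rank $2r+2$ and degree $2r+1$.

The middle term of the exact sequence
\[
0\to F^e_*(S/g^{k_{e+1}}S)\to F^e_*(S/g^{q}S)\to M_e\to0
\]
is free over $S/gS$. So $\Gamma(V')=\Omega\Gamma(V)$ is a summand of the left
term, and $F_*\Gamma(V')$ is a summand of $M_{e+1}$. The part of $\Gamma(V')$ of
even degree is a summand of $F_*\Gamma(V')$ isomorphic to $\Gamma(V_{e+1})$.
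This proves the claim.
\end{proof}

\section{When does a Fermat hypersurface have FFRT?}

One more class of surfaces is needed. The next result holds for every $p$.

\begin{proposition}\label{P:pencil}
Let $G_1(x,y)$ and $G_2(z,w)$ be squarefree forms of the same degree $d\ge4$.
Then $R(G_1-G_2)$ does not have FFRT.
\end{proposition}

\begin{proof}
Choose $r\in\{1,2\}$ with $p\nmid d-r$, and write $G_i=a_ib_i$ with
$\deg a_i=r$. On the surface $X\subset\PP^3$ defined by $G_1=G_2$, the formula
$(a_1:a_2)=(b_2:b_1)$ defines a morphism $X\to\PP^1$. Its fibre over
$\lambda\in K^*$ is the complete intersection
\[
C_\lambda:\qquad a_1=\lambda a_2,\qquad b_2=\lambda b_1 .
\]
We first show that $C_\lambda$ is smooth for all but finitely many $\lambda$.

Away from the origin of its plane, $da_i$ does not vanish, since $a_i$ is
squarefree of degree at most two. Neither does $db_i$, since by Euler's formula
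a zero of $db_i$ would be a multiple root of $b_i$. At a nontrivial zero of
$a_i$, the Euler vector field is killed by $da_i$ but not by $db_i$. So
$da_i\wedge db_i$ vanishes on only finitely many lines, and $a_i$ vanishes on
none of them.

Let $(\xi_1,\xi_2)\in K^2\times K^2$ represent a singular point of $C_\lambda$.
The equations show that $\xi_1$ and $\xi_2$ are both nonzero. By the Jacobian
criterion there is $\alpha\in K$ such that
\[
\lambda\,db_1(\xi_1)=\alpha\,da_1(\xi_1),\qquad
db_2(\xi_2)=\alpha\lambda\,da_2(\xi_2).
\]
So each $\xi_i$ lies on one of the finitely many lines above. Fix a generator
$\eta_i$ of that line, and write $db_i(\eta_i)=c_i\,da_i(\eta_i)$, where
$c_i\ne0$. We may assume $(\xi_1,\xi_2)=(s\eta_1,\eta_2)$ with $s\in K^*$. The
displayed equations give $c_2=\lambda^2s^{d-2r}c_1$. The equation
$a_1=\lambda a_2$ gives $\lambda=\kappa s^r$, where
$\kappa=a_1(\eta_1)/a_2(\eta_2)\ne0$. Hence $c_2=c_1\kappa^2s^d$. This leaves
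finitely many values for $s$, and so for $\lambda$.

Fix a smooth fibre $C=C_\lambda$. It is connected with $\omega_C=\OO_C(d-4)$, so
its genus is at least one. Let $I$ be its ideal sheaf in $X$. Since $C$ is a
fibre, $I^j/I^{j+1}\cong\OO_C$ for all $j$. So the bundle
\[
W_e=(F^e_*\OO_X)|_C=F^e_*(\OO_X/I^q)
\]
has a filtration with $q$ quotients, each isomorphic to $F^e_*\OO_C$. Its rank
is $q^2$, and Lemma~\ref{L:curve}(a) gives
\[
\dim\End(W_e)\le q^2\dim\End(F^e_*\OO_C)\le q^3 .
\]
By Lemma~\ref{L:big}, the family $\{W_e\}$ is not of finite type. So neither is
$\{F^e_*\OO_X\}$, and Lemma~\ref{L:cone} completes the proof.
\end{proof}

\begin{theorem}\label{T:Fermat}
Let $K$ be algebraically closed of any characteristic $p>0$, and let $n\ge3$ and
$d\ge1$. The ring
\[
K[\![x_1,\dots,x_n]\!]/(x_1^d+\dots+x_n^d)
\]
has FFRT if and only if $d=p^a$ or $d=2p^a$ for some $a\ge0$.
\end{theorem}

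\begin{proof}
By Corollary~\ref{C:ppart} we may assume $p\nmid d$. If $d=1$, the ring is
regular. If $d=2$, it has finite CM type by Lemma~\ref{L:syzygy} applied to
$f=x_1^2$. Let $d\ge3$. We show that the ring does not have FFRT.

If $n=3$, the ring is resolved by one blowup, and the exceptional divisor is a
curve of positive genus. So Theorem~\ref{T:surface} applies. This case is also
in \cite{SV}.

Let $n=4$. If $d\ge4$, use Proposition~\ref{P:pencil}. If $d=3$, use
Corollary~\ref{C:cubic} when $p>2$ and Proposition~\ref{P:two} when $p=2$.

Let $n\ge5$, and suppose that the ring has FFRT. Since $p\nmid d$, the form
$x_{n-1}^d+x_n^d$ is a product of two coprime nonconstant forms. By
Corollary~\ref{C:remove}(c), the ring $R(x_1^d+\dots+x_{n-2}^d+uv)$ has FFRT. By
part (b) of that corollary, so does $R(x_1^d+x_2^d+x_3^d+uv)$. By part (a), so
does $R(x_1^d+x_2^d+x_3^d)$. This contradicts the case $n=3$.
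\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
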